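\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}

\title{Decay of correlations for general inducing schemes:\\ optimal rates without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain rates of decay of correlations for a weak mixing system from strong mixing of a first return map alone. There is no Markov structure, distortion bound or spectral hypothesis, and the return time is an arbitrary integrable function. For tails of order $n^{-(\beta+1)}$, the rate is $n^{-\min\{\beta,1/2\}+\epsilon}$. If long returns do not cluster, the Sarig--Gou\"ezel asymptotic formula holds at all times for $\beta<\frac12$, and along a set of density one for $\beta<1$. Examples show that the thresholds $\frac12$ and $1$ are optimal.
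\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $F:Y\to Y$ preserve a probability measure $\mu$, and let $\varphi:Y\to\Z^+$ have finite mean $\bar\varphi$. The tower $\Delta=\{(y,\ell):0\le\ell<\varphi(y)\}$ carries the map $f$ that sends $(y,\ell)$ to $(y,\ell+1)$, where $(y,\varphi(y))$ is identified with $(Fy,0)$. This map preserves $\mu_\Delta=(\mu\times{\rm counting})/\bar\varphi$, and $F$ is its first return map to $Y=Y\times\{0\}$. Any system with an inducing scheme $F=T^\varphi$ is a factor of $f$. We study
\[
\rho_{v,w}(n)=\int_\Delta v\,w\circ f^n\,d\mu_\Delta-\bar v\bar w,
\qquad \bar v=\int_\Delta v\,d\mu_\Delta .
\]

The basic problem of inducing is to estimate $\rho_{v,w}$ from the mixing of $F$ and the tail of $\varphi$. If $F$ is Gibbs--Markov, $f$ is mixing and $\mu(\varphi>n)=O(n^{-(\beta+1)})$, then $\rho_{v,w}(n)=O(n^{-\beta})$ by Young~\cite{Young99}. For observables supported on $Y$, Sarig~\cite{Sarig02} and Gou\"ezel~\cite{Gouezel04} identified the leading term: the error
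\begin{equation}\label{eq-SG}
E_{v,w}(n)=\rho_{v,w}(n)-\frac{\bar v\bar w}{\bar\varphi}\sum_{j\ge n}\mu(\varphi>j)
\end{equation}
is $o(n^{-\beta})$. Melbourne and Terhesiu~\cite{MT14}, whose paper is our starting point, treat general integrable $\varphi$. They replace the Gibbs--Markov property by conditions on the operators $R_n=R1_{\{\varphi=n\}}$, where $R$ is the transfer operator of $F$. On a suitable Banach space, they require $\sum n\|R_n\|<\infty$, a spectral gap for $R$, and invertibility of $I-\sum R_nz^n$ for $|z|\le1$, $z\ne1$. Other extensions~\cite{BMT21,BT18,BM05,EMV21,HV19} also rely on a Markov inducing scheme or on spectral information of this kind.

Here we ask what follows from the mixing of $F$ alone. We prove that there is a universal rate $n^{-1/2+\epsilon}$, in addition to the contribution of the tail, and that the exponent $\frac12$ cannot be improved.

\subsection{Strongly mixing induced maps}

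Passing to the natural extension, we take $F$ to be invertible. Fix a sub-$\sigma$-algebra $\cG$ for which $\varphi$ is measurable, for instance the one generated by the branches of $F$. Set $\cG_j^k=\bigvee_{j\le m\le k}F^{-m}\cG$ and
\[
\alpha(n)=\sup\{|\mu(A\cap B)-\mu(A)\mu(B)|:A\in\cG_{-\infty}^{-1},\ B\in\cG_n^\infty\}.
\]
There are two hypotheses.
\begin{itemize}
\item[(A1)] $\alpha(n)=O(n^{-p})$ for every $p>0$.
\item[(A2)] $f$ is weak mixing.
\end{itemize}
Hypothesis (A2) is purely qualitative, and it is necessary for mixing of $f$.

\begin{defn}
Extend a real function $v\in L^\infty(\Delta)$ by setting $v(y,\ell)=0$ for $\ell\ge\varphi(y)$, and define $v^{(r)}(\cdot,\ell)=\E(v(\cdot,\ell)\,|\,\cG_{-r}^r)$. We call $v$
\begin{itemize}
\item {\em quasilocal} if $|v-v^{(r)}|_1=O(r^{-p})$ for every $p>0$;
\item {\em regular} if it is quasilocal and its {\em variation} $\sum_\ell|v(y,\ell+1)-v(y,\ell)|$ is bounded in $y$;
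\item a {\em future observable} if each $v(\cdot,\ell)$ is $\cG_0^\infty$-measurable.
\end{itemize}
\end{defn}

Quasilocal observables supported on $Y$ are regular. For a noninvertible system with generating $\cG$, every bounded observable lifts to a future observable. We write $a\ll b$ for $a=O(b)$, and $a\wedge b=\min\{a,b\}$.

\begin{thm}\label{thm-upper}
Assume (A1) and (A2). For every regular $v$ and every $\epsilon>0$, there is $C>0$ such that
\[
|\rho_{v,w}(n)|\le C|w|_\infty\int_Y\varphi\,\min\Bigl\{1,\Bigl(\frac{\varphi}{n^{1-\epsilon}}\Bigr)^{1/2}\Bigr\}\,d\mu
\]
for all future observables $w$ and all $n\ge1$. The estimate also holds for quasilocal $w$, with $C$ depending on $w$.
\end{thm}

For $\epsilon<1$ the integral tends to zero. So there is a uniform decay rate in the sense of~\cite{MT14} for every integrable return time. Evaluating the integral gives the following.

\begin{cor}\label{cor-upper}
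In the situation of Theorem~\ref{thm-upper}:
\begin{itemize}
\item[(a)] If $\mu(\varphi>n)\ll n^{-(\beta+1)}$ with $\beta>0$, then $\rho_{v,w}(n)\ll n^{-\min\{\beta,1/2\}+\epsilon}$.
\item[(b)] If $\mu(\varphi>n)\ll n^{-1}(\log n)^{-(b+1)}$ with $b>0$, then $\rho_{v,w}(n)\ll(\log n)^{-b}$.
\item[(c)] If $\varphi\in L^{3/2}$ and $S_k=\sum_{0\le j<k}\varphi\circ F^j$, then
$\sum_k\mu(S_k=n)=1/\bar\varphi+O(n^{-1/2+\epsilon})$.
\end{itemize}
\end{cor}

Part (c), which is the case $v=w=1_Y$, is a renewal theorem with a rate for strongly mixing increments. The closest earlier result that we know is due to Berbee~\cite{Berbee79}, who proved the renewal theorem without a rate for weak Bernoulli increments. See also~\cite{Janson83,Lalley86}, and~\cite{AH02} for rates when the increments are block factors of an independent sequence.

\begin{example}[Rychlik maps]
A weak mixing uniformly expanding interval map satisfying Rychlik's condition has exponentially small $\alpha(n)$ for its partition into branches~\cite{AN05,Rychlik83}. So Theorem~\ref{thm-upper} applies to every integrable $\varphi$ that is constant on branches and satisfies (A2). Large images and estimates on $\|R_n\|$ are not needed.
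\end{example}

\subsection{Asymptotics}

Hypothesis (A1) allows long returns to occur in clusters, which may alter the leading term. Suppose that $\mu(\varphi>n)\ll n^{-(\beta+1)}$ with $\beta\in(0,1)$. We measure clustering by an exponent $\beta'\in[\beta,1]$ such that
\begin{equation}\label{eq-cluster}
\sup_{j\ne0}\int_Y\varphi\cdot\bigl((\varphi\circ F^j)\wedge n\bigr)\,d\mu\ll n^{1-\beta'}.
\end{equation}
One can always take $\beta'=\beta$, since $x(y\wedge n)\le x(x\wedge n)+y(y\wedge n)$. For independent return times, and for Gibbs--Markov maps, one can take $\beta'=1$.

\begin{thm}\label{thm-asym}
Assume (A1) and (A2), and let $\beta,\beta'$ be as above. Let $v,w$ be quasilocal and supported on $Y$, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] If $\beta<\frac12$, then $E_{v,w}(n)\ll n^\epsilon\bigl(n^{-\beta'}+n^{-2\beta(1-\beta)}\bigr)$.
\item[(b)] If $\frac12\le\beta<1$, then
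\[
\Bigl(\frac1n\sum_{n/2\le k\le n}E_{v,w}(k)^2\Bigr)^{1/2}\ll n^\epsilon\bigl(n^{-\beta'}+n^{-(1+\beta)/2}\bigr).
\]
\end{itemize}
\end{thm}

When $\beta'>\beta$, it follows that $E_{v,w}(n)\ll n^{-\beta-\eta}$ for some $\eta>0$. This holds for all $n$ in case (a). In case (b) it holds outside a set of density zero, by Chebyshev's inequality. In particular, we obtain matching lower bounds at these times when the tail has exact order $n^{-(\beta+1)}$ and $\bar v\bar w\ne0$.

\subsection{Optimality}

\begin{thm}\label{thm-ex}
Let $P$ be a probability law on $\Z^+$ with finite mean and $P(1),P(2)>0$. Each of the following occurs for some system in which $f$ is mixing and the variables $\varphi\circ F^j$ are independent with law $P$. In each case $v$ is bounded, $\cG$-measurable and supported on $Y$, and $\bar v=0$.
\begin{itemize}
\item[(a)] Given $\epsilon\in(0,1)$: $\alpha(n)\ll e^{-n^c}$ for some $c>0$, but $\limsup n^{1/2+\epsilon}|\rho_{v,v}(n)|=\infty$, and $|\rho_{v,v}(n)|\ge n^{-1-\epsilon}$ on a set of positive upper density.
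\item[(b)] $\alpha(n)\ll e^{-cn}$ for some $c>0$, but $\limsup n^2|\rho_{v,v}(n)|=\infty$.
\item[(c)] Given positive $a_n\to0$: $F$ has uniform decay rate $e^{-c\sqrt n}$ for H\"older observables against future observables, but $\limsup|\rho_{v,v}(n)|/a_n=\infty$.
\end{itemize}
\end{thm}

In (c), a bounded function $A$ on $Y$ is called H\"older if $|A-\E(A|\cG_{-r}^r)|_1$ is exponentially small in $r$.

By (a), the bound $O(n^{-\beta})$ fails in general for every $\beta>\frac12$. For $\beta>1$ it fails even along sets of density one. By (b), an exponentially mixing induced map with return time at most $2$ can produce polynomial decay. By (c), hypothesis (A1) cannot be replaced by stretched exponential decay of correlations for $F$.

\begin{rmk}
For Young towers, the results of~\cite{Gouezel04,MT14,Young99} are stronger than ours; the point here is the absence of structure. We do not determine the optimal exponent when $\alpha(n)$ is exponentially small. Also, the observable in Theorem~\ref{thm-ex} is not $1_Y$, so we do not claim that Corollary~\ref{cor-upper}(c) is optimal.
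\end{rmk}

Section~\ref{sec-strategy} outlines the argument and fixes notation. The main estimates occupy Sections~\ref{sec-twist} and~\ref{sec-conv}. Theorems~\ref{thm-upper} and~\ref{thm-asym} are deduced in Section~\ref{sec-main}, and Theorem~\ref{thm-ex} is proved in Section~\ref{sec-ex}.

\section{Strategy}
\label{sec-strategy}

Delete a short block of returns from an orbit of $f$. By (A1), the two remaining halves are almost independent. However, the time spent in the deleted block determines how the halves are aligned, and this time may depend on both halves in an arbitrary way. We show that no choice of alignment can have much effect. There are three steps.
\begin{itemize}
\item[1.] Prove square root cancellation for the sums $\sum e^{ij\theta}v\circ f^j$. Weak mixing enters only here, and only qualitatively.
\item[2.] Deduce that the convolution of a past and an independent future, each of length $n$, changes by at most about $\sqrt{ns}$ under a shift by $s$.
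\item[3.] Express $n\rho_{v,w}(n)$ through this convolution, evaluated at two random shifts.
\end{itemize}

Two ideas in Step~1 have precedents. The use of Cauchy--Schwarz to cancel an unknown phase is in the spirit of Rudolph's theorem on isometric extensions~\cite{Rudolph85}. The doubling argument follows Ibragimov's treatment of variances of $\rho$-mixing sums~\cite{Ibragimov75}.

\subsection{Two standard inequalities}

If $A$ is $\cG_{-\infty}^{-1}$-measurable and $B$ is $\cG_g^\infty$-measurable, both complex valued, then
\begin{equation}\label{eq-mix}
\Bigl|\int AB\,d\mu-\int A\,d\mu\int B\,d\mu\Bigr|\le16\,\alpha(g)|A|_\infty|B|_\infty .
\end{equation}
Binary expansion and Cauchy--Schwarz give the Rademacher--Menshov inequality
\begin{equation}\label{eq-RM}
\max_{0\le s\le2^J}|x_s-x_0|^2\le(J+1)\sum_{j=0}^J\ \sum_{0\le k<2^{J-j}}|x_{(k+1)2^j}-x_{k2^j}|^2 .
\end{equation}

\subsection{Reduction to local observables}

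Assume (A1) and (A2) until the end of Section~\ref{sec-main}. Fix a small $\delta>0$. For large $n$, set $g=\lceil n^\delta\rceil$, so that $\alpha(g)\ll n^{-6}$. We write
\[
a\lesssim b\quad\text{if}\quad a\ll n^{C\delta}b\quad\text{for an absolute constant }C.
\]
The constant implicit in $\ll$ may depend on $\delta$. Powers of $g$ and $\log n$ are absorbed by $\lesssim$. At the end, $\delta$ is chosen small in terms of $\epsilon$.

Call $u:\Delta\to\R$ {\em local} if each $u(\cdot,\ell)$ is $\cG_{-g}^g$-measurable, and both $|u|$ and the variation of $u$ are at most $1$. Since $\varphi$ is $\cG$-measurable, passing from $v$ to $v^{(g)}$ preserves the mean, the property of being supported on $Y$, and the bounds on the size and the variation. For quasilocal observables it changes each correlation by $O(n^{-2})$. After rescaling, we may therefore assume that
\begin{equation}\label{eq-local}
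v\text{ is local},\qquad |w|\le1,\qquad\text{each }w(\cdot,\ell)\text{ is }\cG_{-g}^\infty\text{-measurable}.
\end{equation}
For Theorem~\ref{thm-asym}, we may assume that $w$ is local too. The estimates in Sections~\ref{sec-twist} and~\ref{sec-conv} are uniform in such $v,w$. We write $\varphi_j=\varphi\circ F^j$.

\section{Cancellation in twisted sums}
\label{sec-twist}

The aim of this section is the following estimate.

\begin{lemma}\label{lem-twist}
If $u$ is local and $1/n\le|\theta|\le\pi$, then
\[
\int_\Delta\Bigl|\sum_{j=0}^{n-1}e^{ij\theta}u\circ f^j\Bigr|^2d\mu_\Delta\lesssim\frac n{|\theta|}.
\]
\end{lemma}

\subsection{Twisted decorrelation}

Define a unitary operator on $L^2(Y)$ and its averages by
\[
Uh=e^{i\theta\varphi}\,h\circ F,\qquad M_m=\frac1m\sum_{k=m}^{2m-1}U^k .
\]
Thus $U^kh=e^{i\theta S_k}h\circ F^k$. Let $\cB^-$ and $\cB^+$ be the unit balls of the complex spaces $L^\infty(\cG_{-\infty}^{-1})$ and $L^\infty(\cG_0^\infty)$. Then $U\cB^+\subset\cB^+$. Set
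\[
c_\theta(m)=\sup\Bigl\{\Bigl|\int A\,M_mB\,d\mu\Bigr|:A\in\cB^-,\ B\in\cB^+\Bigr\}.
\]

\begin{prop}\label{prop-c}
For every $\kappa>0$ there is $K$ with the following property. For each $0<|\theta|\le\pi$, there is an $m\le K/|\theta|$ with $c_\theta(m)<\kappa$.
\end{prop}

\begin{proof}
First fix $\theta\ne0$. We show that $c_\theta(m)\to0$. If $Uh=h$, then $H(y,\ell)=e^{-i\theta\ell}h(y)$ satisfies $H\circ f=e^{-i\theta}H$, so $h=0$ by (A2). By the mean ergodic theorem, $M_m^*\to0$ strongly.

Suppose that $c_\theta(m)>c>0$ for infinitely many $m$. For these $m$, choose $A_m\in\cB^-$ and $B_m\in\cB^+$ so that $\int A_mM_mB_m\,d\mu$ is real and exceeds $c$. Choose $N$ with $c^2N^2>N+2$, and then $d$ with $16N^2\alpha(d)\le1$. For $m\ge d$, the function $B_m'=U^{-d}M_mB_m$ lies in $\cB^+$. Moreover $B'_m\to0$ weakly, since $\langle B_m',h\rangle=\langle B_m,M_m^*U^dh\rangle$. So we can select $N$ of these indices such that $|\langle B_m',B'_{m'}\rangle|\le N^{-2}$ whenever $m\ne m'$. Summing over the selected indices and using~\eqref{eq-mix},
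\begin{align*}
c^2N^2&\le\Bigl|\int e^{i\theta S_d}\sum_mA_m\,B'_m\circ F^d\,d\mu\Bigr|^2
\le\sum_{m,m'}\int A_m\overline{A_{m'}}\,\bigl(B'_m\overline{B'_{m'}}\bigr)\circ F^d\,d\mu\\
&\le\sum_{m,m'}\bigl(|\langle B'_m,B'_{m'}\rangle|+16\alpha(d)\bigr)\le N+2.
\end{align*}
This contradiction shows that $c_\theta(m)\to0$.

Since $|c_\theta(m)-c_{\theta'}(m)|\le2m\bar\varphi|\theta-\theta'|$, compactness now gives the result on every set $\theta_0\le|\theta|\le\pi$ with $\theta_0>0$.

For small $\theta$, take $m=\lceil K_0/|\theta|\rceil$ with $K_0=2\pi/\kappa$. For $m\le k<2m$,
\[
\int A\,U^kB\,d\mu=e^{i\theta k\bar\varphi}\int A\,d\mu\int B\,d\mu+O\bigl(|\theta|\,|S_k-k\bar\varphi|_1+\alpha(k)\bigr).
\]
By the $L^1$ ergodic theorem, the error tends to zero as $\theta\to0$, uniformly in $k,A,B$. If $|\theta|\bar\varphi\le\pi$, the average of $e^{i\theta k\bar\varphi}$ over $k$ has modulus at most $\pi/(m|\theta|\bar\varphi)\le\kappa/2$. Hence $c_\theta(m)<\kappa$ for all sufficiently small $\theta\neq 0$.
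\end{proof}

\subsection{Doubling}

Let $u,\theta$ be as in Lemma~\ref{lem-twist}. By summation by parts, the sum of $e^{i\theta\ell}u(y,\ell)$ over any interval of values of $\ell$ is $O(\psi(y))$, where $\psi=\varphi\wedge|\theta|^{-1}$. Define
\[
a(y)=\sum_{\ell<\varphi(y)}e^{i\theta\ell}u(y,\ell),\qquad Z_N=\sum_{k=0}^{N-1}U^ka,\qquad z_N=|Z_N|_2 .
\]

\begin{prop}\label{prop-z}
$z_N^2\lesssim N/|\theta|$ for all powers of two $N\le2n$.
\end{prop}

\begin{proof}
We have $\int\psi^2d\mu\le\bar\varphi/|\theta|$. Also $\int\psi\cdot\psi\circ F^k\,d\mu\ll1$ for $k>g$, by~\eqref{eq-mix}. Hence $z_N^2\ll gN/|\theta|+N^2$, and so
\begin{equation}\label{eq-short}
z_N^2\ll gN/|\theta|\qquad\text{whenever }N\ll g/|\theta|.
\end{equation}

Define $\eta>0$ by $2+6\eta=2^{1+\delta}$, and take $m$ from Proposition~\ref{prop-c} with $\kappa=\eta^3$. For $N\le n$, set
\[
A=U^{-N-g}Z_N,\qquad B=U^gZ_N .
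\]
Then $A$ is $\cG_{-\infty}^{-1}$-measurable and $B$ is $\cG_0^\infty$-measurable. Both have $L^2$ norm $z_N$ and $L^\infty$ norm $O(n^2)$. The identity $U^jZ_N-Z_N=U^NZ_j-Z_j$ and~\eqref{eq-short} give $|U^jZ_N-Z_N|_2\ll g/|\theta|$ for $0\le j\le2m+2g$. Since $U^{-N}Z_{2N}=U^{-N}Z_N+Z_N$, we obtain
\[
z_{2N}\le|A+M_mU^gB|_2+O(g/|\theta|).
\]

Write $A=A'+A''$ with $A'=A1_{\{|A|\le z_N/\eta\}}$, so $|A''|_1\le\eta z_N$. Split $B$ in the same way. By the choice of $m$,
\[
|\langle M_mU^gB',A'\rangle|\le\kappa(z_N/\eta)^2=\eta z_N^2 .
\]
The rest of $\langle M_mU^gB,A\rangle$ is bounded by an average, over values $k\ge g$, of
\[
\int\bigl(|A''|\,|B|\circ F^k+|A|\,|B''|\circ F^k\bigr)\,d\mu\le2\eta z_N^2+O(n^4\alpha(g)).
\]
Therefore $|A+M_mU^gB|_2^2\le(2+6\eta)z_N^2+O(1)$, and
\[
z_{2N}\le2^{(1+\delta)/2}z_N+O(g/|\theta|).
\]
Let $N_0\ge1$ be the least power of two with $N_0\ge1/|\theta|$. For $N\le N_0$ the result is~\eqref{eq-short}. For larger $N$, iteration gives $z_N^2\ll(N/N_0)^{1+\delta}g^2\theta^{-2}\lesssim N/|\theta|$.
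\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-twist}]
Let $Z^*=\max_{N\le n}|Z_N|$. By~\eqref{eq-RM} and Proposition~\ref{prop-z}, $|Z^*|_2^2\lesssim n/|\theta|$. Split the orbit of $(y,\ell)$ into columns of the tower, and bound the first $2g+1$ columns and the last one separately. The sum in the lemma then has modulus at most
\[
O(g/|\theta|)+1_{\{\varphi(y)-\ell<n\}}Z^*(F^{2g+1}y).
\]
The function $Z^*\circ F^{2g+1}$ is $\cG_{g+1}^\infty$-measurable and is $O(n^2)$. By~\eqref{eq-mix}, the integral in the lemma is
\[
\ll\frac{g^2}{\theta^2}+\int(\varphi\wedge n)\,(Z^*)^2\circ F^{2g+1}\,d\mu
\ll\frac{g^2}{\theta^2}+|Z^*|_2^2+n^5\alpha(g)\lesssim\frac n{|\theta|}.\qedhere
\]
\end{proof}

\section{Convolution of past and future}
\label{sec-conv}

For $y,y'\in Y$ and $t\le n$, define
\[
\Gamma(t)=\sum_{j=1}^tv(f^{-j}y)\,w(f^{t-j}y'),\qquad
\gamma(t)=\int_{Y\times Y}\Gamma(t)\,d(\mu\times\mu),
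\]
with $\Gamma(t)=0$ for $t\le0$. We write $\|\cdot\|$ for the norm of $L^2(\mu\times\mu)$.

\subsection{Increments of the convolution}

\begin{lemma}\label{lem-Gamma}
\begin{itemize}
\item[(a)] $\|\Gamma(t)-\Gamma(t-s)\|^2\lesssim ns$ for $t\le n$ and $1\le s\le2n$.
\item[(b)] If $w$ is local, then $\bigl\|\sum_{t=1}^nb_t(\Gamma(t)-\Gamma(t-1))\bigr\|^2\lesssim n\sum b_t^2$ for all real $b_1,\dots,b_n$.
\end{itemize}
\end{lemma}

Both parts follow from a version of Lemma~\ref{lem-twist} with general weights.

\begin{prop}\label{prop-weights}
For $1\le s\le2n$ and complex numbers $c_j$,
\[
\int_Y\Bigl|\sum_{j=1}^n(c_j-c_{j+s})\,v\circ f^{-j}\Bigr|^2d\mu\lesssim s\sum_{j=1}^{n+s}|c_j|^2 .
\]
\end{prop}

\begin{proof}
Set $c_j=0$ outside $[1,n+s]$. Extending the sum on the left to all $j\in\Z$ changes it by at most $2(s\sum|c_j|^2)^{1/2}$. Also $\mu\le\bar\varphi\mu_\Delta$. So it suffices to estimate
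\[
\int_{-\pi}^\pi|\hat c(\theta)|^2\,|1-e^{is\theta}|^2\,d\omega(\theta),\qquad\hat c(\theta)=\sum c_je^{-ij\theta},
\]
where $\omega$ is the spectral measure of $v$ for $(f,\mu_\Delta)$.

Divide $(-\pi,\pi]$ into $2n$ intervals $I$ of length $\pi/n$. Their centres satisfy $|\theta_I|\ge1/n$. On $I$ we have $|\sum_{0\le j<n}e^{ij(\theta-\theta_I)}|\ge2n/\pi$, so Lemma~\ref{lem-twist} gives $\omega(I)\lesssim1/(n|\theta_I|)$. Moreover $|1-e^{is\theta}|^2\le2s|\theta|\le4s|\theta_I|$ on $I$. Hence the integral is $\lesssim(s/n)\sum_I\sup_I|\hat c|^2$. Finally,
\[
\sum_I\sup_I|\hat c|^2\le\frac n\pi\int|\hat c|^2\,d\theta+2\int|\hat c\,\hat c'|\,d\theta\ll n\sum|c_j|^2,
\]
because $\hat c$ has degree at most $3n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-Gamma}]
For (a), fix $y'$. Apply Proposition~\ref{prop-weights} with $c_j=w(f^{t-j}y')$ for $j\le t$ and $c_j=0$ for $j>t$.

For (b), set
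\[
V(\theta)=\sum_{j=1}^ne^{ij\theta}v(f^{-j}y),\quad W(\theta)=\sum_{j=0}^{n-1}e^{ij\theta}w(f^jy'),\quad\hat b(\theta)=\sum_{t=1}^nb_te^{-it\theta}.
\]
The trigonometric polynomial $(1-e^{i\theta})VW$ has frequencies in $[1,2n]$, and its $t$'th coefficient is $\Gamma(t)-\Gamma(t-1)$ for $t\le n$. So the sum in (b) equals
\[
\frac1{3n}\sum_\theta\hat b(\theta)(1-e^{i\theta})V(\theta)W(\theta),
\]
where $\theta$ runs over the nonzero multiples of $2\pi/(3n)$ in $(-\pi,\pi]$. Group these into $O(\log n)$ bands $\pi/(2s)<|\theta|\le\pi/s$, where $s\le2n$ is a power of two. One band contributes $\sum_{j=1}^n(c_j-c_{j+s})v(f^{-j}y)$, where
\[
c_j=\frac1{3n}\sum_{\theta\text{ in the band}}\hat b(\theta)\,\frac{1-e^{i\theta}}{1-e^{is\theta}}\,W(\theta)e^{ij\theta}.
\]
On the band, the fraction is $O(1/s)$, and $\int|W(\theta)|^2d\mu\lesssim ns$ by Lemma~\ref{lem-twist}. Parseval's identity gives $\int\sum_{j=1}^{3n}|c_j|^2\,d\mu(y')\lesssim(n/s)\sum b_t^2$. Now apply Proposition~\ref{prop-weights} and sum over the bands.
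\end{proof}

\subsection{Cutting an orbit}

For $x=(y,\ell)\in\Delta$, define
\[
\sigma^-=\ell+\sum_{j=1}^g\varphi_{-j}(y),\qquad
\sigma^+=\varphi(y)-\ell+\sum_{j=1}^g\varphi_j(y),\qquad
\tau^\pm=\sum_{j=g+1}^{3g}\varphi_{\pm j}(y).
\]
Set $y^-(x)=F^{-3g}y$ and $y^+(x)=F^{3g+1}y$. Then $y^\pm(x)=f^{\pm(\sigma^\pm+\tau^\pm)}x$.

On $\Delta\times\Delta$, let $\lambda_0$ be the diagonal copy of $\mu_\Delta$, and let $\lambda_1=\mu_\Delta\times\mu_\Delta$. For a pair $(x,x')$, write
\[
\sigma=\sigma^-(x)+\sigma^+(x'),\qquad\tau=\tau^-(x)+\tau^+(x').
\]

\begin{lemma}\label{lem-cut}
For $1\le k\le n$, define $\mathcal E_k$ by
\[
k\rho_{v,w}(k)=\int\gamma(k-\sigma)\,d(\lambda_0-\lambda_1)+\mathcal E_k .
\]
\begin{itemize}
\item[(a)] $\mathcal E_k\ll\int(\sigma\wedge n)\,d\lambda_0+n^{1/2+C\delta}$ for an absolute constant $C$.
\item[(b)] If $v,w$ are supported on $Y$, then $\mathcal E_k\lesssim n^{1/2}$.
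\item[(c)] If moreover $w$ is local and $\mu(\varphi>t)\ll t^{-(\beta+1)}$ with $\beta\in(0,1)$, then $\frac1n\sum_{k=1}^n\mathcal E_k^2\lesssim n^{1-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ be either $\lambda_0$ or $\lambda_1$. We regard functions on $Y\times Y$, such as $\Gamma(t)$, as functions of $(x,x')$ by evaluating them at $(y^-(x),y^+(x'))$. There are five steps.

\smallskip\noindent
1.) {\em The size of $\tau$.} For given $y$, at most $\varphi(y)\wedge n$ levels $\ell$ satisfy $\sigma^-\le n$, and likewise for $\sigma^+$. By~\eqref{eq-mix}, for $|j|>g$ and bounded $h\ge0$,
\[
\int_{\{\sigma^\pm\le n\}}h(\varphi_j)\,d\mu_\Delta\le\int h(\varphi)\,d\mu+O(n^{-5}|h|_\infty).
\]
Consequently
\begin{equation}\label{eq-tau}
\int_{\{\sigma^\pm\le n\}}(\tau^\pm\wedge n)\,d\mu_\Delta\ll g,\qquad\int_{\{\sigma\le n\}}(\tau\wedge n)\,d\lambda\ll g.
\end{equation}
In case (c), a union bound over the $4g$ summands of $\tau$ also gives
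\begin{equation}\label{eq-tau2}
\lambda(\sigma\le n,\ \tau>s)\lesssim(1+s)^{-(\beta+1)},\qquad0\le s\le n.
\end{equation}

\smallskip\noindent
2.) {\em Pairs that straddle the cut.} Let $\Sigma_k=\sum_{j=1}^kv(f^{-j}x)\,w(f^{k-j}x')$. Then $k\rho_{v,w}(k)=\int\Sigma_k\,d(\lambda_0-\lambda_1)$. The terms with $j>\sigma^-+\tau^-$ and $k-j\ge\sigma^++\tau^+$ add up to exactly $\Gamma(k-\sigma-\tau)$. The number of other terms is at most $\sum_\pm(\sigma^\pm+\tau^\pm)\wedge n$. By~\eqref{eq-tau}, its integral is $\ll\int(\sigma\wedge n)\,d\lambda_0+g$. If $v,w$ are supported on $Y$, at most $6g+2$ of the other terms are nonzero. In all cases we may therefore replace $\Sigma_k$ by $\Gamma(k-\sigma-\tau)$.

\smallskip\noindent
3.) {\em Approximate independence of $\sigma$ and $\Gamma$.} Let $A$ be $\cG_{-\infty}^{g-1}$-measurable and let $B$ be $\cG_{-g}^\infty$-measurable, both bounded by $1$. We claim that for $t\le n$,
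\[
\int_{\{\sigma=t\}}A(y^-)B(y^+)\,d\lambda=\lambda(\sigma=t)\int A\,d\mu\int B\,d\mu+O(n^{-5}).
\]
Indeed, $A\circ F^{-3g}$ is $\cG_{-\infty}^{-2g-1}$-measurable and $B\circ F^{3g+1}$ is $\cG_{2g+1}^\infty$-measurable. For $\lambda_0$, summing over $\ell$ produces a $\cG_{-g}^g$-measurable weight bounded by $n$, and we apply~\eqref{eq-mix} twice. For $\lambda_1$, we sum over the at most $n$ possible values of $(\sigma^-,\sigma^+)$ and apply~\eqref{eq-mix} to each factor.

By~\eqref{eq-local}, products of the functions $v\circ f^{-j}$, $j\ge1$, can serve as $A$. Products of the functions $w\circ f^j$, $j\ge0$, can serve as $B$. So if each $H_t$ is a linear combination of such products $A(y)B(y')$, with coefficients of total size $O(n^3)$, then
\begin{equation}\label{eq-indep}
\int_{\{\sigma\le n\}}H_\sigma\,d\lambda=\sum_{t\le n}\lambda(\sigma=t)\int H_t\,d(\mu\times\mu)+O(1).
\end{equation}
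In particular, $\int\Gamma(k-\sigma)\,d\lambda=\int\gamma(k-\sigma)\,d\lambda+O(1)$. Since $\Gamma(t)=0$ for $t\le0$, it remains to estimate
\[
D_k=\int_{\{\sigma\le n\}}\bigl(\Gamma(k-\sigma)-\Gamma(k-\sigma-(\tau\wedge n))\bigr)\,d\lambda .
\]

\smallskip\noindent
4.) {\em Pointwise estimate.} For each $J\ge0$ with $2^J<2n$, take the right-hand side of~\eqref{eq-RM} with $x_s=\Gamma(t-s)$ and multiply it by $2^{1-J}$. Let $Q(t)$ be the sum over $J$. Then
\[
|\Gamma(t)-\Gamma(t-s)|^2\le sQ(t)\qquad\text{for all }0\le s\le n.
\]
Lemma~\ref{lem-Gamma}(a) gives $\int Q(t)\,d(\mu\times\mu)\lesssim n$. The coefficients of $Q(t)$ have total size $O(n^2\log^2n)$, so~\eqref{eq-indep} applies to $H_t=Q(k-t)$. Together with~\eqref{eq-tau}, this yields
\[
D_k^2\le\int_{\{\sigma\le n\}}(\tau\wedge n)\,d\lambda\ \int_{\{\sigma\le n\}}Q(k-\sigma)\,d\lambda\lesssim n .
\]
This proves (a) and (b). No independence between $\tau$ and $\Gamma$ has been used.

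\smallskip\noindent
5.) {\em Mean square estimate.} Let $\sum_{k=1}^nb_k^2=1$. For $t\ge0$, set
\[
\Psi(t)=\sum_{k=1}^nb_k\bigl(\Gamma(k-t)-\Gamma(k-t-1)\bigr).
\]
By Lemma~\ref{lem-Gamma}(b), $\|\Psi(t)\|^2\lesssim n$. The coefficients of $\Psi(t)^2$ have total size $O(n^3)$. Hence Cauchy--Schwarz, \eqref{eq-tau2} and~\eqref{eq-indep} give
\[
\sum_kb_kD_k=\sum_{s=0}^{n-1}\int_{\{\sigma\le n,\,\tau>s\}}\Psi(\sigma+s)\,d\lambda
\lesssim n^{1/2}\sum_{s=0}^{n-1}(1+s)^{-(\beta+1)/2}\ll n^{1-\beta/2}.
\]
Taking the supremum over $b$ proves (c).
\end{proof}

\section{Proofs of the main results}
\label{sec-main}

By Lemma~\ref{lem-Gamma}(a), and since $\gamma(t)=0$ for $t\le0$,
\begin{equation}\label{eq-gamma}
|\gamma(k)-\gamma(k-s)|\lesssim(ns)^{1/2}\qquad\text{for all }k\le n,\ s\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $\chi(s)=1\wedge(s/n^{1-C\delta})^{1/2}$, where $C$ is a large enough absolute constant. This function is increasing and subadditive. By~\eqref{eq-gamma} and the bound $|\gamma|\le n$, we have $|\gamma(n)-\gamma(n-s)|\ll n\chi(s)$. The measure $\lambda_0-\lambda_1$ has mass zero, so Lemma~\ref{lem-cut}(a) gives
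\[
\rho_{v,w}(n)\ll\int_\Delta\bigl(\chi(\sigma^-)+\chi(\sigma^+)\bigr)\,d\mu_\Delta\ll\int_Y\varphi\,\chi(G\varphi^*)\,d\mu,
\]
where $G=2g+1$ and $\varphi^*=\max_{|j|\le g}\varphi_j$. Separating the cases $\varphi^*\le G\varphi$ and $\varphi<\varphi^*/G$, we find
\[
\varphi\,\chi(G\varphi^*)\le\varphi\,\chi(G^2\varphi)+\frac1G\sum_{|j|\le g}\varphi_j\,\chi(G\varphi_j).
\]
Thus $\rho_{v,w}(n)\ll\int\varphi\,\chi(G^2\varphi)\,d\mu$. The result follows on taking $(C+2)\delta<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-asym}]
Let $\beta_0=\beta\wedge\frac12$. We have
\[
\int_Yv\circ f^{-j}\,d\mu=\bar v+\bar\varphi\,\rho_{v,1_Y}(j),\qquad
\int_Yw\circ f^j\,d\mu=\bar w+\bar\varphi\,\rho_{1_Y,w}(j).
\]
Apply Corollary~\ref{cor-upper}(a) to the original quasilocal observables. It shows that both correlations are $\lesssim(1+j)^{-\beta_0}$ for $0\le j\le n$. Hence
\[
\gamma(t)=\bar v\bar w\max\{t,0\}+e(t),\qquad e(t)\lesssim n^{1-\beta_0}\quad(t\le n).
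\]
We substitute the two terms into Lemma~\ref{lem-cut} separately.

\smallskip\noindent
{\em The leading term.} This contributes $\bar v\bar w\int(\sigma\wedge k)\,d(\lambda_1-\lambda_0)$. By~\eqref{eq-cluster}, we may replace $\sigma^-$ by $\ell$ and $\sigma^+$ by $\varphi-\ell$, at a cost $\lesssim n^{1-\beta'}$. For $s,t\ge0$,
\[
0\le(s\wedge k)+(t\wedge k)-((s+t)\wedge k)\le(s\wedge k)(t\wedge k)/k .
\]
Both $\ell\wedge k$ and $(\varphi-\ell)\wedge k$ have $\mu_\Delta$-integral $O(k^{1-\beta})$, and $\lambda_1$ is a product measure. So, up to a further error $O(k^{1-2\beta})$, the integral equals
\begin{align*}
\frac1{\bar\varphi}\int_Y\sum_{\ell=0}^{\varphi-1}\bigl\{(\ell\wedge k)+((\varphi-\ell)\wedge k)-(\varphi\wedge k)\bigr\}\,d\mu
&=\frac k{\bar\varphi}\int_Y\max\{\varphi-k,0\}\,d\mu\\
&=\frac k{\bar\varphi}\sum_{j\ge k}\mu(\varphi>j).
\end{align*}
We conclude that, for $n/2\le k\le n$,
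\begin{equation}\label{eq-final}
n|E_{v,w}(k)|\lesssim n^{1-\beta'}+n^{1-2\beta}+|\mathcal E_k|+\int|e(k)-e(k-\sigma)|\,d(\lambda_0+\lambda_1).
\end{equation}

\smallskip\noindent
{\em The remainder.} The inequality $\varphi1_{\{\varphi_j>t\}}\le\varphi1_{\{\varphi>t\}}+\varphi_j1_{\{\varphi_j>t\}}$ and a union bound over $|j|\le g$ give
\begin{equation}\label{eq-sigma}
(\lambda_0+\lambda_1)(\sigma>t)\lesssim t^{-\beta},\qquad t\ge1.
\end{equation}

In case (a), \eqref{eq-gamma} and the bound on $e$ give $|e(k)-e(k-s)|\lesssim n^{1/2}(s\wedge n^{1-2\beta})^{1/2}$. By~\eqref{eq-sigma}, the integral in~\eqref{eq-final} is
\[
\lesssim n^{1/2+(1-2\beta)(1/2-\beta)}=n^{1-2\beta(1-\beta)}.
\]
This dominates $n^{1-2\beta}$ and $n^{1/2}$, so (a) follows from Lemma~\ref{lem-cut}(b).

In case (b), Lemma~\ref{lem-Gamma}(b) and duality give $\sum_{t\le n}(\gamma(t)-\gamma(t-1))^2\lesssim n$. The same then holds for $e$. Hence
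\[
\Bigl(\frac1n\sum_{k=1}^n(e(k)-e(k-s))^2\Bigr)^{1/2}\lesssim s\wedge n^{1/2}.
\]
By Minkowski's inequality and~\eqref{eq-sigma}, the root mean square over $k$ of the integral in~\eqref{eq-final} is $\lesssim n^{(1-\beta)/2}$. Lemma~\ref{lem-cut}(c) gives the same bound for $\mathcal E_k$, and $n^{1-2\beta}\le1$. This proves (b).
\end{proof}

\section{Examples}
\label{sec-ex}

In this section we prove Theorem~\ref{thm-ex}. The idea is to construct a process whose long range dependence oscillates in time, and which therefore disappears after a random time shift. From here on, $g$ is an arbitrary positive integer and $\|\cdot\|$ is the total variation norm.

\subsection{Products with a renewal chain}

Let $F_0$ be the shift on $Y_0=(\Z^+)^\Z$ with measure $P^\Z$, and let $\varphi$ be the zeroth coordinate. Let $\xi=(\xi_t)_{t\in\Z}$ be a stationary mixing process with values $\pm1$ and mean zero, with path space $\Omega$ and shift $\vartheta$. Define
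\[
Y=Y_0\times\Omega,\qquad F(y,\xi)=(F_0y,\vartheta^{\varphi(y)}\xi),
\]
with the product measure. Let $\cG$ be generated by the word $(\varphi,\xi_0,\dots,\xi_{\varphi-1})$. The tower is the product of an aperiodic renewal chain with $\vartheta$, so it is mixing. For $v=\xi_01_Y$, the classical renewal theorem gives
\[
\rho_{v,v}(n)=(\bar\varphi^{-2}+o(1))\,\E(\xi_0\xi_n).
\]

Let $\nu_s$ be the joint law of $(\xi_t)_{t<0}$ and $(\xi_{s+t})_{t\ge0}$, and let $\nu_\infty$ be the product of its two marginals. Set
\[
d(g)=\sup_{s\ge g}\|\nu_s-\nu_\infty\|,\qquad
\tilde d(g)=\Bigl\|\sum_sP^{*g}(s)(\nu_s-\nu_\infty)\Bigr\| .
\]
The sum $S_g$ has law $P^{*g}$. It is independent of $\xi$ and of the $\varphi_j$ with $j\notin[0,g)$. Hence $\alpha(g)\le\tilde d(g)$.

We obtain $\xi$ by superposition. Take independent processes $\xi^1,\xi^2,\dots$ of the above type. Independently of these, take i.i.d.\ selectors $N_t$ that equal $j$ with probability $\pi_j$, and put $\xi_t=\xi_t^{N_t}$. This process is a factor of a product of mixing systems, so it is mixing. Since $S_g\ge g$, we have for every $j$ and every $n\ge1$
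\begin{equation}\label{eq-super}
\alpha(g)\le\tilde d_j(g)+\sum_{m\ne j}d_m(g),\qquad\E(\xi_0\xi_n)=\sum_m\pi_m^2\,\E(\xi^m_0\xi^m_n).
\end{equation}
Here $d_m,\tilde d_m$ refer to $\xi^m$. Note that $|\E(\xi^m_0\xi^m_n)|\le d_m(n-1)$.

For a sequence $h$, write $Dh(k)=\frac12(h(k)-h(k-1))$. This operator does not increase $\ell^1$ norms. Since $P$ dominates a multiple of the uniform law on $\{1,2\}$, there is $k_0$ with $|DP^{*k_0}|_1\le\frac12$. Distributing the differences over convolution factors, we obtain
\begin{equation}\label{eq-filter}
|D^rP^{*g}|_1\le2^{-(r\wedge\lfloor g/k_0\rfloor)}\ll e^{-c(r\wedge g)}.
\end{equation}

\subsection{Processes with oscillating dependence}

Let $p:\Z^+\to\R$ have finite support. For a finite interval $I\subset\Z$, define
\[
H_I(\xi)=\sum_{k\ge0}\ \sum_{\substack{a_1<b_1<\dots<a_k<b_k\\ \text{in }I}}\ \prod_{m=1}^kp(b_m-a_m)\,\xi_{a_m}\xi_{b_m}.
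\]
This is the partition function of a gas of disjoint intervals; compare~\cite{SS05}. We use it as a possibly signed density with respect to the uniform measure on $\{\pm1\}^I$. It has mass $1$ and two-point function $p$, and its marginal on a subinterval $J$ is $H_J$.

Let $J=[-l,-1]$ and $J'=[0,l'-1]$, and suppose that $I$ contains $J$ and $s+J'$. Write $\xi'_t=\xi_{s+t}$. Sort the monomials by the parity of their number of sites in $J$. This shows that the marginal of $H_I$ on these two intervals is
\begin{equation}\label{eq-marg}
H_J(\xi)H_{J'}(\xi')+K[p(s+\cdot)],
\end{equation}
where
\[
K[h]=\sum_{a\in J,\,b\in J'}h(b-a)\;\xi_aH_{[-l,a-1]}(\xi)\;\xi'_bH_{[b+1,l'-1]}(\xi').
\]
The operator $K$ is linear in $h$ and does not depend on $s$.

\begin{lemma}\label{lem-block}
Let $r\le L$ be sufficiently large integers, and let
\[
q(k)=r^{-2}\bigl(L^{-1/2}1_{\{k=L\}}+(-1)^kL^{-1}1_{\{L\le k\le2L\}}\bigr).
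\]
There is a stationary mean zero process with values $\pm1$ such that, for $n,g\ge1$,
\[
\E(\xi_0\xi_n)=D^rq(n)+O(e^{-r}),\qquad d(g)\ll r^{-1}\wedge e^{-g/(2L)},\qquad\tilde d(g)\ll e^{-c(r\wedge g)}.
\]
The constants depend only on $P$.
\end{lemma}

\begin{proof}
Let $u=1-1/L$ and $p(k)=u^{-k}D^rq(k)$. Then $p$ is supported in $[L,3L]$, and $|p|_2\ll r^{-2}L^{-1/2}$. The part of $H_I$ of degree $2k$ has $L^2$ norm at most $(|I|\,|p|_2^2)^{k/2}$. Bonami's inequality~\cite{Bonami70} states that a multilinear polynomial of degree $2k$ in independent uniform signs has $L^r$ norm at most $(r-1)^k$ times its $L^2$ norm. Hence, for $|I|\le3rL$ and $r$ large,
\[
|H_I-1|_r\le\sum_{k\ge1}\bigl(r(3rL)^{1/2}|p|_2\bigr)^k\le\tfrac13 .
\]
The negative part of $H_I$ is at most $|H_I-1|^r$. So the normalised positive part of $H_I$ is within $O(3^{-r})$ of $H_I$ in $L^1$.

Cut each edge of $\Z$ independently with probability $1/L$. Fill the resulting blocks $I$ independently, using the normalised positive part of $H_I$ if $|I|\le3rL$, and the uniform law otherwise. This defines a stationary process, and each block is symmetric under $\xi\mapsto-\xi$.

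Sites $0$ and $n$ lie in the same block with probability $u^n$. They lie in a common block of length greater than $3rL$ with probability $O(e^{-r})$. Thus $\E(\xi_0\xi_n)=u^np(n)+O(e^{-r})$, as required.

Both halves of a gap of length $s$ contain a cut, except with probability $O(u^{s/2})$. When they do, the past and the future are determined by disjoint families of independent choices. Hence $d(g)\ll e^{-g/(2L)}$.

For the other estimates, condition on the cuts between negative sites and on those between sites $\ge s$. After translating the latter by $-s$, their law does not depend on $s$. They determine maximal uncut intervals $J=[-l,-1]$ and $s+J'$, where $J'=[0,l'-1]$. The rest of the past and future consists of complete blocks. These are conditionally independent of the two intervals, and their law does not depend on $s$.

We have $l,l'\le rL$ except with probability $O(e^{-r})$. In that case, the blocks containing the two intervals have length at most $3rL$, except with conditional probability $O(e^{-r})$. The gap is uncut with probability $u^{s+1}$. By~\eqref{eq-marg}, the conditional density on the two intervals is within $O(e^{-r})$ in $L^1$ of
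\[
H_JH_{J'}+K[h_s],\qquad h_s(k)=u^{s+1}p(s+k)=u^{1-k}D^rq(s+k),\quad k\ge1 .
\]
The same description, without the term $K[h_s]$, holds for $\nu_\infty$.

The summands of $K[h]$ are orthogonal, so $|K[h]|_2\ll(rL)^{1/2}|h|_2$. As $h_s(k)=0$ for $k>3L$, we have $|h_s|_2\ll|q|_2\ll r^{-2}L^{-1/2}$. This gives $d(g)\ll r^{-1}$. Moving the differences from $q$ onto $P^{*g}$ gives
\[
\Bigl|\sum_sP^{*g}(s)h_s\Bigr|_2\ll|q|_2\,|D^rP^{*g}|_1 .
\]
The estimate for $\tilde d(g)$ now follows from~\eqref{eq-filter}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ex}}

\begin{proof}[Proof of (a)]
Take $\pi_j=2^{-j}$. Take $\xi^j$ from Lemma~\ref{lem-block} with $L=L_j$ and $r=r_j=\lceil L_j^{\epsilon/3}\rceil$, where $L_1$ is large and $r_{j+1}\ge e^{L_j}$. For $L_{j-1}^2\le g<L_j^2$, formula~\eqref{eq-super} gives
\[
\alpha(g)\ll e^{-cg^{\epsilon/6}}+je^{-\sqrt g/2}+e^{-\sqrt g}.
\]
This is a stretched exponential bound.

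For $L_j\le n\le2L_j$, the processes $\xi^m$ with $m\ne j$ contribute $O(e^{-\sqrt n})$ to $\E(\xi_0\xi_n)$. At $n=L_j+\lfloor r_j/2\rfloor$, the central binomial coefficient gives
\[
|\E(\xi_0\xi_n)|\gg4^{-j}r_j^{-5/2}L_j^{-1/2}=n^{-1/2-5\epsilon/6+o(1)}.
\]
The operator $D$ fixes the sequence $(-1)^k$. So for all $L_j+r_j<n\le2L_j$,
\[
|\E(\xi_0\xi_n)|\gg4^{-j}r_j^{-2}L_j^{-1}=n^{-1-2\epsilon/3+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
For large $L$, let $p=L^{-5/4}D^L1_{\{L\}}$. This is supported in $[L,2L]$, and $|p|_1\le1/(8L)$. We have the recursion
\[
H_{[a,t]}=H_{[a,t-1]}+\xi_t\sum_{k=1}^{t-a}p(k)\,\xi_{t-k}H_{[a,t-k-1]}.
\]
Since $(1-\frac1{4L})^{-2L}\le2$, induction on $t$ shows that $H_{[a,t]}\ge(1-\frac1{4L})H_{[a,t-1]}>0$. So the $H_I$ are consistent probability densities, and they define a stationary process with covariance $p$. Positivity gives $|K[h]|_1\le\sum_kk|h(k)|$. By~\eqref{eq-marg} and~\eqref{eq-filter},
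\[
d(g)\le2L^{-1/4},\qquad d(g)=0\ \text{ for }g\ge2L,\qquad\tilde d(g)\ll e^{-c(L\wedge g)}.
\]
Superpose these processes with $\pi_j=2^{-j}$ and $L_{j+1}^{1/4}\ge e^{L_j}$. For $2L_{j-1}\le g<2L_j$, formula~\eqref{eq-super} gives $\alpha(g)\ll e^{-cg/2}+e^{-g/2}$. At $n=L_j+\lfloor L_j/2\rfloor$, we have $|\E(\xi_0\xi_n)|\gg4^{-j}L_j^{-7/4}$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\xi^j$ be the symmetric two-state Markov chain with $\E(\xi^j_0\xi^j_n)=\zeta_j^n$, where $\zeta_j=-1+1/L_j$. Start with $L_1=4$. For $j\ge2$, set $\pi_j=2^{-j}e^{-L_{j-1}}$, and choose an even $L_j\ge2L_{j-1}$ with $a_{L_j}\le\pi_j^2/j$. Give $\pi_1$ the remaining mass. At $n=L_j$ all terms in the covariance sum in~\eqref{eq-super} are positive, so $\E(\xi_0\xi_n)\ge\pi_j^2/4\ge ja_n/4$.

Now let $A$ be $\cG_{-k}^{-1}$-measurable and let $B$ be $\cG_g^\infty$-measurable, both bounded by $1$. Choose $j$ with $L_{j-1}^2\le g<L_j^2$. Let $A'$ equal $A$ if all selectors in the columns $-k,\dots,-1$ are at most $j$, and $0$ otherwise. Then $\E|A-A'|\ll ke^{-\sqrt g}$.

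Given $S_g=s$, the variables $A'$ and $B$ are linked only through the Markov chain $(\xi^1,\dots,\xi^j)$. Expanding in its eigenfunctions,
\[
\E(A'B\,|\,S_g=s)=\E A'\,\E B+\sum_{\emptyset\ne I\subset\{1,\dots,j\}}c_I\prod_{m\in I}\zeta_m^{s+1},
\]
where $|c_I|\le1$ and $c_I$ does not depend on $s$. The sets $I\ne\{j\}$ contribute at most $2^je^{-g/L_{j-1}}\le ge^{-\sqrt g}$. After averaging over $s$, the set $\{j\}$ contributes at most
\[
\Bigl|\sum_mP(m)\zeta_j^m\Bigr|^g\le\bigl(1-\min\{P(1),P(2)\}\bigr)^g .
\]
Thus $|\E(AB)-\E A\,\E B|\ll ke^{-c\sqrt g}$. To treat a H\"older observable at time $n$, approximate it by its conditional expectation on $\cG_{-r}^r$ with $r=\lfloor n/2\rfloor$.
\end{proof}

\end{document}
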